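\documentclass[aps,prl,reprint,nofootinbib]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bin}{b_{\rm in}}
\newcommand{\bout}{b_{\rm out}}
\newcommand{\Ng}{\mathcal N}

\begin{document}

\title{Testing Quantum Black Holes Beyond the Single-Graviton Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
If horizon area comes in steps of $\alpha$ Planck areas, as Bekenstein and Mukhanov proposed, a black hole has evenly spaced absorption lines. Gravitational-wave tests of this idea apply single-graviton reasoning to mergers involving some $10^{78}$ gravitons, and it has been argued that such a flux erases the lines. We derive an identity for the wave leaving a hole with evenly spaced levels that holds for any number of gravitons and any coupling. The hole returns what falls in after a time $T=16\pi^2/\alpha\kappa$, where $\kappa$ is the surface gravity. The error is controlled by one number $\varepsilon$, which measures how far the response over half that time departs from that of a classical horizon. For $\varepsilon<1$ a macroscopic echo is unavoidable. For $\varepsilon\ll1$ the hole is a perfect mirror with a delay, so one merger can test all proposed values of $\alpha$, even if the light ring is unmodified. The threshold is sharp: we construct a hole with $\varepsilon=1$ and no echo. We also construct one that reflects weak waves perfectly but absorbs generic strong waves exactly as general relativity predicts.
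\end{abstract}

\maketitle

\section{Introduction}

A black hole with a discrete spectrum cannot absorb radiation of arbitrary frequency. The best known proposal of this kind, due to Bekenstein and Mukhanov \cite{Bek74,Muk86,BM95}, restricts the horizon area to the values $A=\alpha\hbar N$, with $N$ an integer and $G=c=1$. By the first law, a Kerr hole with surface gravity $\kappa$ and angular velocity $\Omega$ can then absorb a quantum of azimuthal number $m$ only at the frequencies
\begin{align}\label{lines}
\omega_n=n\,\omega_0+m\Omega,\qquad \omega_0=\frac{\alpha\kappa}{8\pi}.
\end{align}

Foit and Kleban \cite{FK} observed that these lines depend on spin differently from the classical ringdown frequency. If the quantization governs the light ring, two ringdowns with different spins can therefore exclude every $\alpha$. That scenario was confronted with data in \cite{Laghi}. If only the neighborhood of the horizon is modified, the expected signal is an echo, whose strength and shape were left open in \cite{FK}. Later studies supplied model reflectivities with dips at the lines \cite{CFK,Agullo,CGS,Deppe}, or assumed that the hole absorbs every graviton and emits the energy mismatch as a softer one \cite{TCC}.

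All of this work starts from the fate of one graviton. A wave carrying a percent of the mass of a typical remnant contains $\Ng\sim10^{78}$ of them. Agullo et al.\ \cite{Agullo} noted that multi-graviton effects might matter. Coates, V\"olkel and Kokkotas \cite{CVK} argued that they are fatal: at such a flux the levels live so briefly that the lines overlap completely, and no echo should form. The absence of echoes says nothing about area quantization until this question is answered.

Here we answer it without expanding in the number of gravitons. Our result is the identity \eqref{main}, which expresses the outgoing wave as a delayed copy of the ingoing wave plus a remainder. The remainder is controlled by a number $\varepsilon$ that vanishes if the hole, in any state, responds like a classical horizon for half the delay. A macroscopic echo must occur when $\varepsilon<1$, however large the flux, and it can be entirely absent when $\varepsilon=1$. We do not compute $\varepsilon$ from a theory of quantum gravity. Our counterexamples show that the area spectrum cannot determine it.

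\subsection{The recurrence time $T$}

In the frame rotating with the hole, all the frequencies \eqref{lines} are multiples of $\omega_0$. An isolated hole therefore returns to its initial state after a time
\begin{align}\label{T}
T=\frac{2\pi}{\omega_0}=\frac{16\pi^2}{\alpha\kappa}.
\end{align}
For the remnant of GW250114, with redshifted mass $67.9\,M_\odot$ and spin $0.6725$ \cite{PSS}, this is $248\,{\rm ms}/\alpha$. The proposals $\alpha=4\ln2$ \cite{Muk86}, $4\ln3$ \cite{Hod}, $8\ln2$ \cite{Davidson} and $8\pi$ \cite{Maggiore} give about $90$, $57$, $45$ and $10$~ms.

It is familiar that a \emph{linear} absorber with evenly spaced lines re-emits a pulse after this time. Atomic frequency comb memories work this way \cite{AS}, and $T$ is implicit in \cite{CFK} as the round-trip time of a double-barrier filter. What we add is control of the nonlinear problem, in which the absorbed wave is free to change the way the hole responds.

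\section{Testing Bekenstein-Mukhanov with many gravitons}

Cut spacetime along a surface at proper distance $d$ from the horizon, well inside the light ring. General relativity describes the outside, and we call the inside ``the hole.'' We use co-rotating time and set $\hbar=1$. Near the cut, each real partial wave $\psi_A$ obeys the flat wave equation in $t$ and the tortoise coordinate $x\ge0$, with energy density $(\dot\psi_A^2+\psi_A'^2)/2$. We keep finitely many channels $A$ and often suppress the index.

The boundary values $\phi_A=\psi_A(t,0)$ describe the shear of the surface. The Hamiltonian $H(\phi)$ of the hole may depend on them in any smooth way, so multi-graviton vertices of every order are allowed. The full Hamiltonian is
\begin{align}\label{Htot}
H_{\rm tot}=\frac{p^2}{2\mu}+H(\phi)+H_{\rm ext}.
\end{align}
Here $p$ is conjugate to $\phi$, the small mass $\mu$ is a regulator, and $H_{\rm ext}$ contains neither $p$ nor any operator of the hole. The exterior field is quantized, so stimulated and spontaneous transitions are both included.

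Let $v=p/\mu=\dot\phi$, and let $F=-\partial H/\partial\phi$ be the force exerted by the hole. Then $\mu\dot v=\psi'(t,0)+F$. The waves entering and leaving the hole are $\bin=(\dot\psi+\psi')/2$ and $\bout=(\dot\psi-\psi')/2$ at $x=0$, and their squares are the energy fluxes. As $\mu\to0$,
\begin{align}\label{port}
v=\bin+\bout,\qquad F=\bout-\bin .
\end{align}
A classical horizon has $\bout=0$, or $F=-v$. This is the viscous law of the membrane paradigm \cite{PT}.

We take the Bekenstein-Mukhanov proposal to mean that at any fixed shear the levels differ by multiples of $\omega_0$:
\begin{align}\label{BM}
e^{-iTH(\phi)}\ \text{is a phase for every }\phi .
\end{align}
Like \eqref{lines}, this neglects the drift of $\kappa$ and $\Omega$ as the mass changes. It is thus appropriate for $\Delta M\ll M$, which permits arbitrarily large $\Ng$ as $M$ grows. We assume nothing about degeneracies or matrix elements.

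Now define the operators
\begin{align}\label{gamma}
F_A^u=e^{iuH(\phi)}F_A\,e^{-iuH(\phi)},\quad
\gamma_{AB}(u)=-\frac{\partial F^u_A}{\partial\phi_B}.
\end{align}
If $\phi$ is given a small sudden step $d\phi$ and then held fixed, the force a time $u$ later changes by $-\gamma(u)\,d\phi$. For a classical horizon $\gamma_{AB}=2\delta(u)\delta_{AB}$, since half of the delta function lies at $u>0$. (Delta functions are smeared symmetrically over a cutoff time.) By \eqref{BM}, $F^u$ and $\gamma(u)$ have period $T$. We write
\begin{align}\label{Edef}
\gamma(u)=2\delta_T(u)+E(u),\quad \delta_T(u)=\sum_{j\in\mathbb Z}\delta(u-jT).
\end{align}
On $|u|\le T/2$, the operator $E$ is simply the departure from the classical response.

\emph{For any hole obeying \eqref{BM}, in any state $\Psi$,}
\begin{multline}\label{main}
\langle\bout(t)\rangle+\langle\bin(t-T)\rangle\\
=-\frac12\int_0^T\!du\;{\rm Re}\,\big\langle E(u)\Psi(t-u)\big|\,v\,\Psi(t-u)\big\rangle ,
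\end{multline}
\emph{where $\Psi(s)$ is the exact state of hole and field at time $s$, and $E_{AB}$ is contracted with $v_B$.}

To derive this, let $Y(\phi)$ be any operator on the hole that depends on $\phi$. It commutes with $H_{\rm ext}$, and $[p_B,Y]=-i\,\partial Y/\partial\phi_B$. Hence
\begin{align}
i[H_{\rm tot},Y]=i[H,Y]+\frac12\sum_B\Big\{\frac{\partial Y}{\partial\phi_B},v_B\Big\}.
\end{align}
Fix $t$ and choose $Y=F^{t-s}$ at time $s$. Its explicit $s$-derivative is $-i[H,Y]$, which cancels the first term. Therefore
\begin{align}
\frac{d}{ds}\langle F^{t-s}\rangle_s=-\frac12\big\langle\{\gamma(t-s),v\}\big\rangle_s .
\end{align}
Integrating from $t-T$ to $t$ and using $F^T=F$ gives
\begin{align}\label{step}
\langle F\rangle_t-\langle F\rangle_{t-T}
=-\frac12\int_0^T\!du\,\big\langle\{\gamma(u),v\}\big\rangle_{t-u}.
\end{align}
Insert \eqref{Edef}. The delta functions at the two endpoints contribute $-\langle v\rangle_t-\langle v\rangle_{t-T}$. By \eqref{port}, $F+v=2\bout$ and $v-F=2\bin$. Since $E_{AB}$ and $v_B$ are Hermitian, this is \eqref{main}.

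The natural measure of the remainder is
\begin{align}\label{eps}
\varepsilon=\frac12\int_{-T/2}^{T/2}\!du\;\sup_s\|E(u)\Psi(s)\| .
\end{align}
Here $\|E\Psi\|^2=\sum_{AB}\|E_{AB}\Psi\|^2$, and $s$ ranges over the duration of the experiment.

Negative $u$ appears in \eqref{eps}, but it is controlled by the causal response. Differentiating $\partial_uF^u=i[H,F^u]$ with respect to $\phi$ gives
\begin{align}
\partial_u\gamma_{AB}=i[H,\gamma_{AB}]+C_{AB},\quad C_{AB}(u)=i[F_B,F_A^u].
\end{align}
Up to a sign, $C$ is Kubo's response function \cite{Kubo}, and $C_{AB}(-u)$ is unitarily equivalent to $-C_{BA}(u)$. Integrating from $u=0$ in either direction, we find in operator norm, for one channel and $0\le u\le T/2$,
\begin{align}
\|E(\pm u)\|\le\|E(0)\|+\int_0^u\|C(u')-2\delta'(u')\|\,du' .
\end{align}
With several channels the same holds entry by entry, with $C$ transposed for the lower sign. In particular, $\varepsilon=0$ if the hole responds classically in every state for a time $T/2$.

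There are now two possibilities:
\begin{itemize}
\item Case 1: $\varepsilon<1$. A macroscopic part of the wave must come back out, whatever the number of gravitons.
\item Case 2: $\varepsilon\ge1$. The echo can vanish, even if the hole reflects weak waves perfectly.
\end{itemize}

\subsection{Case 1: the hole must echo}

Let $\sigma^2$ be the variance of $v$, summed over channels. By the Cauchy-Schwarz inequality, the integrand of \eqref{main} has magnitude at most $\|E(u)\Psi\|\,(|\langle v\rangle|+\sigma)$. Suppose the mean fields vanish before $t=0$, and let $\|\cdot\|_t$ be the $L^2$ norm over times from $-T$ to $t$. Young's inequality for convolutions and \eqref{port} give
\begin{multline}\label{err}
\big\|\langle\bout\rangle+\langle\bin(\cdot-T)\rangle\big\|_t\\
\le\varepsilon\,\big(\|\langle\bin\rangle\|_t+\|\langle\bout\rangle\|_t+\|\sigma\|_t\big).
\end{multline}
The co-rotating energies carried in and out by the mean wave are $W_{\rm in}(t)=\|\langle\bin\rangle\|_t^2$ and $W_{\rm out}(t)=\|\langle\bout\rangle\|_t^2$. By the triangle inequality,
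\begin{multline}\label{energy}
(1+\varepsilon)\sqrt{W_{\rm out}(t)}\ge\sqrt{W_{\rm in}(t-T)}\\
-\varepsilon\sqrt{W_{\rm in}(t)}-\varepsilon\|\sigma\|_t .
\end{multline}
Vacuum fluctuations make $\sigma$ of order the cutoff frequency, whereas $|\langle v\rangle|\sim\sqrt{\Ng}/M$. The last term is then negligible.\footnote{A macroscopic $\sigma$ would mean a macroscopic incoherent field at the surface, which is itself a departure from general relativity.} If the infall has ended by time $t-T$, we conclude that
\begin{align}\label{fraction}
W_{\rm out}\ge\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^2W_{\rm in}.
\end{align}
A classical horizon has $W_{\rm out}=0$.

For a short pulse even less is needed. Suppose the pulse lasts a time $w<T/2$ and the surface is then quiet until $t=T$. For $T\le t\le T+w$, the velocity in \eqref{main} is macroscopic only when $u$ is within $w$ of $0$ or of $T$. Apart from the noise term, only the response for $|u|\le w$ enters.

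The transition rate appears nowhere in \eqref{fraction}. Short level lifetimes therefore cannot by themselves remove the echo, contrary to the argument of \cite{CVK}. We give an explicit hole with $\varepsilon=0$ at every amplitude below. The mechanism goes back to Weisskopf and Wigner \cite{WW}: the levels of a highly excited harmonic oscillator are short-lived, yet its line stays narrow.

For $\varepsilon\to0$, Eq.~\eqref{err} fixes the entire signal. In the non-rotating frame the reflection coefficient at the cut is
\begin{align}\label{R}
R(\omega)=-e^{i(\omega-m\Omega)T}.
\end{align}
This has unit modulus at all frequencies, including the lines, unlike the filters of \cite{CFK,Agullo,CGS,Deppe}. It describes a perfect mirror lying a tortoise distance $T/2$ behind the cut. The waveform follows from the standard echo construction \cite{Mark}, with delay
\begin{align}\label{delay}
\Delta t=t_d+T,\qquad t_d\simeq\frac2\kappa\ln\frac Md ,
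\end{align}
where $t_d$ is the round trip between the cut and the light ring. The parameter $\alpha$ changes only the delay. One sufficiently loud event can therefore test all the proposed values, and there is no need for a second remnant of different spin.

Hawking emission into channels omitted from $\phi$ could disturb the stored wave. To allow for the worst, model it as a Poisson process of state-independent rate $\Gamma$, and let each emission act arbitrarily on the hole. Conditioned on no emission, the evolution is that of \eqref{Htot}. The bounds above then hold for the first echo with probability at least $e^{-\Gamma(T+w)}$. Ref.~\cite{Agullo} finds $\Gamma/\omega_0\lesssim0.415/\alpha$ at spin $0.7$. At that upper limit $e^{-\Gamma T}$ is $0.39$ for $\alpha=4\ln2$ and $0.90$ for $\alpha=8\pi$. Even this effect would leave the echo intact in a sizable fraction of mergers.

The template \eqref{R} has in effect been searched for already. Prasad, Sarkar and Sarkar \cite{PSS} analyzed GW250114 for a reflectivity of constant modulus and arbitrary phase, with $12\,{\rm ms}\le\Delta t\le300\,{\rm ms}$. Using a point-particle model of the plunge, they found $|R|<0.059$ at 90\% credibility and excluded a perfect mirror. In their conventions $t_d$ is $12$~ms for $d\approx0.1M$ and $292$~ms for $d=l_P$, the Planck length. Since $T\le90$~ms for $\alpha\ge4\ln2$, the delay \eqref{delay} lies in their window whenever $12\,{\rm ms}\le t_d\le210\,{\rm ms}$, that is, for
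\begin{align}
2\times10^{11}\,l_P\lesssim d\lesssim0.1M .
\end{align}
In this range, and within the approximations of that search, GW250114 excludes $\varepsilon\ll1$ for every $\alpha\ge4\ln2$, unless a Hawking emission happened to erase the echo. Extending the window to about $385$~ms would reach $d=l_P$.

\subsection{Case 2: the hole can hide its spectrum}

We now show that a condition such as $\varepsilon<1$ is indispensable. Let the hole consist of oscillators of frequency $n\omega_0$, with one set for each value of a label $z$:
\begin{multline}\label{model}
H(\phi)=\int\!dz\,\Big\{\frac{g_z^2}{T}\\
+\frac12\sum_{n\ge1}\Big[P_{nz}^2+\Big(n\omega_0Q_{nz}-\frac{2g_z}{\sqrt T}\Big)^2\Big]\Big\}.
\end{multline}
The $g_z(\phi)$ are smooth functions that vanish at $\phi=0$. This is a Caldeira-Leggett bath \cite{CL} with evenly spaced frequencies. Nonlinear couplings of this type are known from the theory of Brownian motion \cite{DC}. The Hamiltonian is non-negative. A fixed $\phi$ only shifts the equilibrium positions and adds a constant, so \eqref{BM} holds exactly.

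We solve the model classically, starting from rest at $t=0$. Dropping the label $z$, let $r_n=n\omega_0Q_n-2g/\sqrt T$. The equations of motion give
\begin{align}
(r_n+iP_n)(s)=-\frac{2}{\sqrt T}\int_0^s\!ds'\,e^{-in\omega_0(s-s')}\dot g(s').
\end{align}
The force conjugate to $g$ is $f=-2g/T+(2/\sqrt T)\sum_nr_n$. Evolving for a further time $u$ with $\phi$ frozen multiplies $r_n+iP_n$ by $e^{-in\omega_0u}$. Using $T\delta_T(u)=1+2\sum_{n\ge1}\cos n\omega_0u$, we obtain
\begin{align}\label{fu}
f^u(s)=-2\int_0^s\!ds'\,\delta_T(s+u-s')\,\dot g(s'),
\end{align}
while at fixed $Q_n$ and $P_n$ we have $\partial f^u/\partial g=-2\delta_T(u)$. Define
\begin{align}
K_{AB}(\phi,\phi')=\int\!dz\;\partial_Ag_z(\phi)\,\partial_Bg_z(\phi'),
\end{align}
and require $K(\phi,\phi)=1$. Since $F^u_A=\int dz\,\partial_Ag_z\,f_z^u$, Eq.~\eqref{fu} at $u=0$ and \eqref{port} give
\begin{align}\label{law}
\bout(t)=-\sum_{j\ge1}K\big(\phi(t),\phi(t-jT)\big)\,v(t-jT).
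\end{align}
For $t<T$ every such hole is perfectly black, at any amplitude. Differentiating $F^u$ gives, for one channel at time $s$,
\begin{align}\label{Emodel}
E(u)=2\int_0^s\!ds'\,\delta_T(s+u-s')\,\partial_1K\big(\phi(s),\phi(s')\big)\,v(s'),
\end{align}
where $\partial_1$ acts on the first argument. Three choices of $g$ are of interest.

\emph{A linear hole.} Let $z$ be the channel index and $g_A=\phi_A$. Then $K=1$ and $\gamma=2\delta_T$ as an operator identity, so $\varepsilon=0$ in the quantum theory too. Equation \eqref{law} reduces to $\bout(t)=-\bin(t-T)$ for any $\Ng$.

\emph{A hole at the threshold.} Take one channel, $z\in\mathbb R$, and $g_z(\phi)=\int_0^\phi k(\phi'-z)\,d\phi'$. Let $k\ge0$ be a smooth, even bump that decreases away from the origin and vanishes beyond $\phi_*/2$, with $\int k^2=1$. Then $K=(k*k)(\phi-\phi')$ falls monotonically from 1 to 0 as $|\phi-\phi'|$ grows from 0 to $\phi_*$.

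Send in the wave $\bin=v_0$ for $t>0$, with constant $v_0>2\phi_*/T$. The solution of \eqref{law} is $\phi=v_0t$ and $\bout=0$, because every $K$ in the sum vanishes. On $|u|\le T/2$, Eq.~\eqref{Emodel} gives $E(u)=2v_0K'(v_0|u|)$ for $-s<u<0$, and zero otherwise. Hence
\begin{align}
\varepsilon=\int_0^{\phi_*}|K'(y)|\,dy=1 .
\end{align}
This hole never emits. For any $\varepsilon<1$, Eq.~\eqref{energy} would force it to emit at large $t$. The threshold therefore cannot be raised.

\emph{A hole that imitates general relativity.} Take two or more channels, as for any mode with $m\ne0$. Let $z$ range over the same space as $\phi$, and set
\begin{align}
g_z(\phi)=h(\phi-z)-h(-z).
\end{align}
Here $h$ is a smooth radial bump of radius $\phi_*/2$, normalized so that $\int dz\,\partial_Ah\,\partial_Bh=\delta_{AB}$. The model is rotationally invariant, and $K$ is an even function of $\phi-\phi'$ that vanishes for $|\phi-\phi'|\ge\phi_*$. For weak waves $K=1+O(\phi^2/\phi_*^2)$, so the linear response is exactly \eqref{R}.

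Let $\phi_{\rm cl}(t)$ be the boundary value that a given source would produce at a classical horizon, including all scattering from the light ring. For an observation ending at $t_f$, define
\begin{align}
D=\min_{j\ge1,\ jT\le t\le t_f}\big|\phi_{\rm cl}(t)-\phi_{\rm cl}(t-jT)\big| .
\end{align}
Generically $D>0$, because finitely many bounded curves in two or more dimensions generically miss the origin. Moreover, $D$ is proportional to the amplitude of the wave. Once $D\ge\phi_*$, every term in \eqref{law} vanishes on $\phi_{\rm cl}$, so the classical solution also solves the model. It is the only solution, since \eqref{law} is a delay equation for $\phi$ with smooth coefficients. The waveform then agrees \emph{exactly} with general relativity up to $t_f$.

In the last two models, measuring the fields in units of $\phi_*$ shows that $\hbar$ enters only through $1/\Ng_*$, where $\Ng_*=\phi_*^2/\hbar$. At fixed cutoff the classical solution is thus accurate for $\Ng_*\gg1$, which leaves ample room below $10^{78}$. The continuous label $z$ is only a convenience. On a bounded range of $\phi$, finitely many components approximate $g$ and its derivatives as well as we like. The levels then have finite degeneracy, and decoupled states can supply the rest of the black hole entropy.

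The spectrum, the linear response and a classical prompt ringdown therefore do not suffice to predict an echo from a merger. The conclusion of \cite{CVK} can be realized, but it requires a strong nonlinearity in addition to a large flux.

\section{Conclusions}

We have determined when the area spectrum of Bekenstein and Mukhanov must show up in a classical gravitational wave. If $\varepsilon<1$, the hole returns at least the fraction \eqref{fraction} of what it absorbs. If $\varepsilon\ll1$, the echo is that of a perfect mirror, and existing data already constrain it. At $\varepsilon=1$ the signal can disappear.

Several limitations remain.
\begin{itemize}
\item The value of $\varepsilon$ for a real black hole is unknown. If the nonlinearities are of gravitational strength, one expects it to vanish with $\Delta M/M$. However, shock-wave interactions \cite{DtH} could enhance $E(u)$ by a factor $e^{\kappa|u|}$. The exponent reaches $\pi$ for $\alpha=8\pi$ and $28$ for $\alpha=4\ln2$. These are only estimates, and we do not claim that mergers must lie in Case~1.

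\item The exterior was treated as a linear perturbation of Kerr down to the cut, as in \cite{CFK,PSS}. The energy of the wave may instead push a horizon past a cut that lies too deep \cite{Chen,GM}. Our comparison with GW250114 shares this assumption.

\item The levels are evenly spaced only to leading order in $\Delta M/M$. Without \eqref{BM}, the right side of \eqref{main} gains the term $\frac12\langle F^T-F\rangle_{t-T}$. A drift of $\kappa$ and $\Omega$ contributes to it at relative order $\omega T\,\Delta M/M$. This is a classical effect, but it could shift the phase of the template appreciably for small $\alpha$.

\item The hole might not be black even at first. Suppose that in one channel $\gamma$ is any c-number kernel $\gamma_0(u)=\gamma_0(T-u)$. At co-rotating frequency $\tilde\omega$, Eq.~\eqref{step} then gives $R=(1-Z)/(1+Z)$ with
\begin{align*}
Z=\frac{i\int_0^Tdu\,\gamma_0(u)\cos\tilde\omega(u-T/2)}{2\sin(\tilde\omega T/2)} .
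\end{align*}
Since $Z$ is imaginary, $|R|=1$ at any amplitude. Only the timing of the reflection changes.

\item A spinning object with a perfectly reflecting surface has an ergoregion instability \cite{MCDP}. This begins with very weak waves, for which $\varepsilon$ should be smallest. Measured black hole spins may therefore constrain some holes that evade the echo test. Establishing this would require following the instability to saturation, which we have not done.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Bek74} J.~D.~Bekenstein, Lett.\ Nuovo Cim.\ \textbf{11}, 467 (1974).
\bibitem{Muk86} V.~F.~Mukhanov, JETP Lett.\ \textbf{44}, 63 (1986).
\bibitem{BM95} J.~D.~Bekenstein and V.~F.~Mukhanov, Phys.\ Lett.\ B \textbf{360}, 7 (1995).
\bibitem{FK} V.~F.~Foit and M.~Kleban, Class.\ Quant.\ Grav.\ \textbf{36}, 035006 (2019), arXiv:1611.07009.
\bibitem{Laghi} D.~Laghi, G.~Carullo, J.~Veitch and W.~Del Pozzo, arXiv:2011.03816.
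\bibitem{CFK} V.~Cardoso, V.~F.~Foit and M.~Kleban, JCAP \textbf{08}, 006 (2019), arXiv:1902.10164.
\bibitem{Agullo} I.~Agullo, V.~Cardoso, A.~del Rio, M.~Maggiore and J.~Pullin, Phys.\ Rev.\ Lett.\ \textbf{126}, 041302 (2021), arXiv:2007.13761.
\bibitem{CGS} K.~Chakravarti, R.~Ghosh and S.~Sarkar, Phys.\ Rev.\ D \textbf{105}, 044046 (2022), arXiv:2112.10109.
\bibitem{Deppe} N.~Deppe et al., arXiv:2411.05645.
\bibitem{TCC} K.~Topaloglou, E.~Cuoco and R.~Casadio, arXiv:2609.14160.
\bibitem{CVK} A.~Coates, S.~H.~V\"olkel and K.~D.~Kokkotas, arXiv:2201.03245.
\bibitem{PSS} R.~Prasad, S.~Sarkar and S.~Sarkar, arXiv:2610.12429.
\bibitem{Hod} S.~Hod, Phys.\ Rev.\ Lett.\ \textbf{81}, 4293 (1998).
\bibitem{Davidson} A.~Davidson, Int.\ J.\ Mod.\ Phys.\ D \textbf{23}, 1450041 (2014).
\bibitem{Maggiore} M.~Maggiore, Phys.\ Rev.\ Lett.\ \textbf{100}, 141301 (2008).
\bibitem{AS} M.~Afzelius and C.~Simon, Phys.\ Rev.\ A \textbf{82}, 022310 (2010).
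\bibitem{PT} R.~H.~Price and K.~S.~Thorne, Phys.\ Rev.\ D \textbf{33}, 915 (1986).
\bibitem{Kubo} R.~Kubo, J.\ Phys.\ Soc.\ Jpn.\ \textbf{12}, 570 (1957).
\bibitem{WW} V.~Weisskopf and E.~Wigner, Z.\ Phys.\ \textbf{65}, 18 (1930).
\bibitem{Mark} Z.~Mark, A.~Zimmerman, S.~M.~Du and Y.~Chen, Phys.\ Rev.\ D \textbf{96}, 084002 (2017).
\bibitem{CL} A.~O.~Caldeira and A.~J.~Leggett, Ann.\ Phys.\ (N.Y.) \textbf{149}, 374 (1983).
\bibitem{DC} O.~S.~Duarte and A.~O.~Caldeira, arXiv:0906.0098.
\bibitem{DtH} T.~Dray and G.~'t~Hooft, Nucl.\ Phys.\ B \textbf{253}, 173 (1985).
\bibitem{Chen} B.~Chen et al., arXiv:1902.08180.
\bibitem{GM} B.~Guo and S.~D.~Mathur, arXiv:2205.10921.
\bibitem{MCDP} E.~Maggio, V.~Cardoso, S.~R.~Dolan and P.~Pani, Phys.\ Rev.\ D \textbf{99}, 064007 (2019).
\end{thebibliography}

\end{document}
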